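\documentclass[11pt, letterpaper, oneside]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ep}[thm]{Example}

\newcommand{\rra}{\rightrightarrows}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fv}{\mathfrak v}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\bs}{\mathbf s}
\newcommand{\bt}{\mathbf t}
\newcommand{\ra}[1]{\overrightarrow{#1}}
\newcommand{\la}[1]{\overleftarrow{#1}}
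\newcommand{\hG}{\widehat\Gamma}
\newcommand{\hA}{\widehat A}
\newcommand{\IL}{{\textstyle\int}L}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title{Palais' theorem for Lie 2-algebra actions on Lie groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which actions of finite dimensional Lie 2-algebras on Lie groupoids can be integrated. The groupoid is arbitrary, the action is any $L_\infty$-morphism, and its vector fields need not have global flows on the groupoid. The action integrates if and only if a set of generators acts by vector fields which are complete on the quotient stack.

When the Lie 2-algebra is strict, the integration is a strict action of a strict Lie 2-group on a Morita equivalent Lie groupoid. Both are finite dimensional, even if the infinitesimal action is not strict.
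\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

By a theorem of Palais \cite{Pa}, an action of a finite dimensional Lie algebra on a manifold integrates to the simply connected group exactly when some set of generators acts by complete vector fields. The infinitesimal symmetries of a Lie groupoid $\Gamma\rra M$ form a Lie 2-algebra $\chi(\Gamma)$, so the corresponding question for $\Gamma$ is about morphisms of Lie 2-algebras
$$\mu\colon L=\h[1]\oplus\g\to\chi(\Gamma).$$

Zambon and Zhu \cite[\S 2.3]{ZZ} integrate $\mu$ to an action on $\Gamma$ of the strict Lie 2-group $H\rtimes G\rra G$. They assume that $L$ and $\mu$ are strict, that $\Gamma$ is source simply connected (so that $\mu$ is an action on the Lie algebroid $A$), and that all of $\g$ acts by complete vector fields. They also point to the problem of non-strict actions.

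In this paper we drop the first two assumptions, and we replace the third by a necessary and sufficient condition. The relevant notion is \emph{completeness on the stack} $\cX=[M/\Gamma]$ (Def.~\ref{complete}): integral curves, which are allowed to jump along arrows of $\Gamma$, must exist for all times and be unique up to a unique isomorphism. Our main result (Thm.~\ref{main}) is the following.
\begin{quote}\itshape
Let $\mu$ be an $L_\infty$-action of a finite dimensional Lie 2-algebra $L$ on any Lie groupoid $\Gamma$, and let $S\subset\g$ generate the Lie algebra $H^0(L)$. Then $\mu$ integrates to an action on $\cX$ if and only if the elements of $S$ act by vector fields which are complete on $\cX$.

If $L$ is strict, this holds if and only if $\mu$ integrates to a strict action of $H\rtimes G\rra G$ on a Lie groupoid Morita equivalent to $\Gamma$. That action is unique up to equivariant Morita equivalence.
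\end{quote}
For instance, every action on a proper Lie groupoid with compact orbit space integrates (Cor.~\ref{proper}). Completeness of the vector fields on $M$ is in general neither necessary nor sufficient. The criterion depends on $\Gamma$ and not only on $A$, and the passage to a Morita equivalent groupoid cannot be avoided (\S\ref{sec:ex}).

Earlier integration results assume that the flows exist, or concern a single vector field. Moerdijk and Mr\v cun \cite{MM} lift global actions on $A$ to the source simply connected groupoid. Non-strict actions can be encoded as extensions \cite{MZ}, and extensions of Lie algebroids with a complete Ehresmann connection are studied by Brahic \cite{Br} and Brahic--Zhu \cite{BZ}. Noohi \cite{No} and Sheng--Zhu \cite{SZ} integrate non-strict morphisms between finite dimensional strict Lie 2-algebras, where no completeness problem arises. Integral curves and flows on stacks are due to Hepworth \cite{He}, who constructs the flow of a compactly supported vector field on a proper stack. Strictifications of \emph{global} actions on \'etale stacks appear in \cite{LM} and \cite{HS}.

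Our method adapts Palais' foliation of $G\times M$ by graphs of orbit maps. We regard $\mu$ as a flat connection and replace the foliation by the stack of local solutions of this connection. The key step (Thm.~\ref{palais}) is that a finite dimensional Lie algebra generated by complete vector fields on $\cX$ contains only complete vector fields, also time-dependent ones. It follows that the solutions defined on all of $G$ form a stack equivalent to $\cX$, on which $G$ acts by translations. We do not treat NQ-manifolds of degree greater than one.\\

\noindent\textbf{Organization of the text:}
\S\ref{sec:inf} introduces actions, flat connections and their solutions. \S\ref{sec:com} is about completeness. In \S\ref{sec:glo} we define integrations and prove the main theorem, and \S\ref{sec:ex} contains examples. Two local lemmas are proved in the appendix.\\

\noindent\textbf{Notation and conventions:}
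$\Gamma\rra M$ is a Lie groupoid with source $\bs$, target $\bt$, Lie algebroid $A=(\ker\bs_*)|_M$ and anchor $\rho$. Spaces of arrows and total spaces of principal bundles need not be Hausdorff. We write $\cX(N)$ for the groupoid of left principal $\Gamma$-bundles over a manifold $N$, so $\cX(*)$ is equivalent to $\Gamma$ as an abstract groupoid. A \emph{weak equivalence} is a Lie groupoid morphism inducing an equivalence of stacks; see \cite{BX} for this language. Brackets are defined by right invariant vector fields, for groups as well as groupoids. Hence left actions differentiate to Lie algebra morphisms.

\section{Infinitesimal actions}\label{sec:inf}

We define actions in \S\ref{sec:back} and turn them into flat connections in \S\ref{sec:conn}. The local theory of these connections is in \S\ref{sec:sol}.

\subsection{Background on vector fields and actions}\label{sec:back}

For a section $a\in\Sec(A)$, let $\ra a$ be its right invariant extension and $\la a$ the push-forward of $\ra a$ by the inversion. Their values at $\gamma$ depend only on $a(\bt\gamma)$ and $a(\bs\gamma)$ respectively. A vector field $X$ on $\Gamma$ is \emph{multiplicative} if $X\colon\Gamma\to T\Gamma$ is a groupoid morphism. It then covers a vector field $\underline X$ on $M$ and induces a derivation $[X,\cdot]$ of $A$. One has \cite{MX}
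\begin{equation}\label{brackets}
[X,\ra a]=\ra{[X,a]},\qquad [X,\la a]=\la{[X,a]},\qquad [\ra a,\la b]=0 .
\end{equation}
The vector field $\delta a:=\ra a+\la a$ is multiplicative. Writing $\chi_m(\Gamma)$ for the multiplicative vector fields, one obtains a strict Lie 2-algebra \cite{BL}\cite{OW} and a Lie algebra,
$$\chi(\Gamma)=\Sec(A)[1]\oplus\chi_m(\Gamma),\qquad \fv(\Gamma)=\chi_m(\Gamma)/\delta\Sec(A).$$
If $\Gamma$ is source simply connected, $X\mapsto[X,\cdot]$ identifies $\chi(\Gamma)$ with the truncated DGLA of vector fields on $A[1]$ used in \cite{ZZ}.

Throughout, $L=\h[1]\oplus\g$ is a finite dimensional $L_\infty$-algebra in degrees $-1$ and $0$, with the sign conventions of \cite{No}. Its differential is $\delta\colon\h\to\g$, and its Jacobiator $l_3$ satisfies $\delta l_3(u,v,z)=\sum_{cyc}[u,[v,z]]$. It is \emph{strict} if $l_3=0$. The quotient $H^0(L)=\g/\delta\h$ is a Lie algebra.

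\begin{defi}\label{action}
An \emph{action} of $L$ on $\Gamma$ is an $L_\infty$-morphism $\mu\colon L\to\chi(\Gamma)$. It consists of linear maps $\g\to\chi_m(\Gamma)$, $v\mapsto X_v$, and $\mu_1\colon\h\to\Sec(A)$, $\mu_2\colon\wedge^2\g\to\Sec(A)$, such that for $u,v,z\in\g$ and $w\in\h$
\begin{align}
X_{\delta w}&=\delta\mu_1(w),\label{a1}\\
[X_u,X_v]-X_{[u,v]}&=\delta\mu_2(u,v),\label{a2}\\
[X_v,\mu_1(w)]-\mu_1[v,w]&=\mu_2(v,\delta w),\label{a3}\\
\textstyle\sum_{cyc}\big([X_u,\mu_2(v,z)]+\mu_2(u,[v,z])\big)&=-\mu_1l_3(u,v,z).\label{a4}
\end{align}
The action is \emph{strict} if $\mu_2=0$.
\end{defi}

\subsection{Flat connections}\label{sec:conn}

Let $D=N\times B$, where $N$ is a manifold of parameters and $B$ is a manifold, possibly with corners. On any space over $D$, we write $T_B$ for the tangent vectors with zero $N$-component. Forms on $D$ are evaluated only on $T_BD$.

\begin{defi}
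A \emph{flat connection} $\nabla$ on $D$ is a smooth $\chi_m(\Gamma)$-valued 1-form $X$ together with a smooth $\Sec(A)$-valued 2-form $\omega$ such that, for all sections $\xi,\eta,\zeta$ of $T_BD$,
\begin{gather}
[\xi+X_\xi,\eta+X_\eta]=[\xi,\eta]+X_{[\xi,\eta]}+\delta\omega(\xi,\eta)\quad\text{on }D\times\Gamma,\label{c1}\\
\textstyle\sum_{cyc}\big(\nabla_\xi\,\omega(\eta,\zeta)+\omega(\xi,[\eta,\zeta])\big)=0 .\label{c2}
\end{gather}
Here $\nabla_\xi a=\xi(a)+[X_\xi,a]$.
\end{defi}

These equations make $A_\nabla=T_BD\oplus A$ into a Lie algebroid over $D\times M$ (compare \cite{Br}). The anchor is $(\xi,a)\mapsto\xi+\underline X_\xi+\rho(a)$, and the bracket extends that of $A$ by
$$[\xi,\eta]_\nabla=[\xi,\eta]+\omega(\xi,\eta),\qquad[\xi,a]_\nabla=\nabla_\xi a.$$
Flat connections pull back along smooth maps $B'\to B$ and $N'\to N$. Equation \eqref{c2} is empty if $\dim B\le2$. A flat connection on an interval is a time-dependent multiplicative vector field.

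A \emph{Maurer--Cartan element} of $L$ on $D$ is a pair $\tau=(\alpha,\beta)$ of a $\g$-valued 1-form and an $\h$-valued 2-form with
$$d\alpha+\tfrac12[\alpha,\alpha]=\delta\beta,\qquad d\beta+[\alpha,\beta]=\tfrac16l_3(\alpha,\alpha,\alpha).$$
By \eqref{a1}--\eqref{a4}, an action sends it to a flat connection $\mu_*\tau$, namely
\begin{equation}\label{push}
X_\xi=X_{\alpha(\xi)},\qquad\omega(\xi,\eta)=\mu_1\beta(\xi,\eta)+\mu_2(\alpha(\xi),\alpha(\eta)).
\end{equation}

\subsection{Solutions of a flat connection}\label{sec:sol}

\begin{defi}
A \emph{flat map} $\sigma=(x,a)$ on an open set $U\subset D$ is a map $x\colon U\to M$ together with an $x^*A$-valued 1-form $a$, such that $\xi\mapsto(\xi,a(\xi))$ is a Lie algebroid morphism $T_BU\to A_\nabla$. A \emph{gauge transformation} $(x,a)\to(x',a')$ is a smooth map $\gamma\colon U\to\Gamma$ with $\bs\gamma=x$, $\bt\gamma=x'$ and
\begin{equation}\label{gauge}
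d\gamma(\xi)=X_\xi+\ra{a'(\xi)}+\la{a(\xi)} .
\end{equation}
\end{defi}

Gauge transformations can be composed and inverted, because in the tangent groupoid
\begin{equation}\label{compose}
(X_\xi+\ra{a''}+\la{a'})_{\gamma'}\cdot(X_\xi+\ra{a'}+\la a)_\gamma=(X_\xi+\ra{a''}+\la a)_{\gamma'\gamma}.
\end{equation}
For a flat map $\sigma$, consider the trivial principal bundle $P_\sigma=\{(y,\gamma)\in U\times\Gamma:\bs\gamma=x(y)\}$, with moment map $\bt$. There is a unique $\theta\colon T_BP_\sigma\to\bt^*A$ such that each $(\xi,\dot\gamma)\in T_BP_\sigma$ satisfies
$$\dot\gamma=X_\xi+\ra{\theta(\xi,\dot\gamma)}+\la{a(\xi)} .$$

\begin{lemma}\label{theta}
The map $(\xi,\dot\gamma)\mapsto(\xi,\theta(\xi,\dot\gamma))$ is a fiberwise bijective Lie algebroid morphism $T_BP_\sigma\to A_\nabla$. In particular, every smooth $\gamma\colon U\to\Gamma$ with $\bs\gamma=x$ is a gauge transformation from $\sigma$ to a unique flat map $\gamma\cdot\sigma$.
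\end{lemma}
See Appendix \ref{app:theta} for the proof.

\begin{defi}
A \emph{solution} of $\nabla$ over $U$ is a principal $\Gamma$-bundle $\pi\colon P\to U$ with an $A$-valued form $\theta$ on $T_BP$, locally isomorphic to the pairs $(P_\sigma,\theta)$. Solutions form a groupoid $\cS(U)$.
\end{defi}

By \eqref{compose}, isomorphisms $P_\sigma\to P_{\sigma'}$ correspond to gauge transformations. Thus $\cS$ is the stack on $D$ obtained by gluing flat maps along gauge transformations. For the same reason, if two curves tangent to $T_BP$ are related by $p'(t)=\gamma(t)p(t)$, and $\xi=\pi_*\dot p$, then
\begin{equation}\label{curves}
\dot\gamma=X_\xi+\ra{\theta(\dot p')}+\la{\theta(\dot p)} .
\end{equation}
Solutions pull back together with $\nabla$, and we use the same letter $\cS$ for all pull-backs. Since $\cS(N\times\{b\})=\cX(N)$, each $b\in B$ gives an evaluation functor
$$\ev_b\colon\cS(N\times B)\to\cX(N).$$

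The next lemma expresses smooth dependence on initial conditions. It is proved in Appendix \ref{app:tube}.

\begin{lemma}\label{tube}
Let $J$ be an interval and $\nabla$ a flat connection on $D\times J=N\times(B\times J)$. Fix $y\in D$, a compact interval $I\subset J$ (possibly a point) and $t_0\in I$.
\begin{itemize}
\item[a)] Suppose given a flat map near $(y,t_0)$ in $D\times\{t_0\}$ and a flat map on $\{y\}\times I$, with the same value in $M$ at $(y,t_0)$. They have a common extension to a flat map near $\{y\}\times I$.
\item[b)] Let $\sigma,\sigma'$ be flat maps near $\{y\}\times I$. Suppose given gauge transformations between their restrictions to $D\times\{t_0\}$ and between their restrictions to $\{y\}\times I$, with the same value at $(y,t_0)$. They have a common extension to a gauge transformation $\sigma\to\sigma'$ near $\{y\}\times I$.
\end{itemize}
\end{lemma}

\begin{cor}\label{stalk}
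If $N$ is a point, evaluation is an equivalence from the stalk of $\cS$ at any $b\in B$ to $\cX(*)$.
\end{cor}
\begin{proof}
Apply Lemma \ref{tube} with $I$ a point, once for each coordinate of $B$. It shows that each point of $M$ is the value at $b$ of a flat map, and that each arrow between the values of two flat maps extends to a gauge transformation near $b$. The germ of this extension is unique, since \eqref{gauge} is an ordinary differential equation along the rays from $b$.
\end{proof}

\section{Complete vector fields}\label{sec:com}

In \S\ref{sec:def} we define completeness and show that it implies smooth dependence on parameters for all times. In \S\ref{sec:gen} we show that it passes from generators to a whole Lie algebra.

\subsection{Completeness on the stack}\label{sec:def}

\begin{defi}\label{complete}
A flat connection on an interval $J$ is \emph{complete} if $\ev_t\colon\cS(J)\to\cX(*)$ is an equivalence for every $t\in J$. A multiplicative vector field $X$ is \emph{complete on $\cX$} if the connection $X\,dt$ on $\R$ is complete.
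\end{defi}

The condition involves only individual curves, and not families of them. For the groupoid $M\rra M$ it is the usual one. It does not change if $X_t$ is replaced by $X_t+\delta b_t$, because $(x,a)\mapsto(x,a-b_t\,dt)$ identifies the flat maps and their gauge transformations. So it makes sense for elements of $\fv(\Gamma)$.

\begin{lemma}\label{const}
Let $\nabla$ be a flat connection on $B$, without parameters. Suppose there are a groupoid $\cC$ and a functor $F\colon\cC\to\cS(B)$ such that $\ev_bF$ is an equivalence for all $b\in B$. Then $f^*\nabla$ is complete for every smooth curve $f\colon J\to B$.
\end{lemma}
\begin{proof}
Let $P\in\cS(J)$ and $c\in\cC$. By Cor.~\ref{stalk}, each stalk of the sheaf of isomorphisms $f^*Fc\to P$ is either empty or an $\Aut(c)$-torsor. The set where it is non-empty is open. As $c$ runs through the isomorphism classes of $\cC$, these sets partition $J$, so one of them is $J$. For that $c$ the sheaf is a principal $\Aut(c)$-covering of $J$, hence trivial.

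Thus every solution on $J$ is isomorphic to some $f^*Fc$, and the sheaf of isomorphisms between any two solutions is constant. So $\ev_t$ is fully faithful. It is essentially surjective because $\ev_{f(t)}F$ is.
\end{proof}

In particular, completeness passes to subintervals. To go from local to global statements we use the following consequence of \cite{PW}, where locally constant stacks are identified with representations of the fundamental 2-groupoid.

\begin{lemma}[\cite{PW}]\label{mono}
Let $\cT$ be a stack of groupoids on a 2-connected manifold $B$. Suppose that $B$ is covered by coordinate balls $U$ such that $\cT(U)\to\cT(U')$ is an equivalence for all balls $U'\subset U$. Then $\cT(B)\to\cT(U)$ is an equivalence for each such $U$.
\end{lemma}

Hence a connection on an open interval is complete as soon as it is complete near each point.

\begin{prop}\label{criteria}
Let $X\in\chi_m(\Gamma)$.
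\begin{itemize}
\item[a)] If $X$ generates an action of $\R$ by automorphisms of $\Gamma$, then $X$ is complete on $\cX$. This is the case if $\Gamma$ is source simply connected and $\underline X$ is complete.
\item[b)] Let $\iota\colon\Gamma\to\Gamma'$ be a weak equivalence and $X'\in\chi_m(\Gamma')$. Suppose that $\iota_*X-X'=\ra\lambda+\la\lambda$ along $\iota$ for some $\lambda\in\Sec(\iota^*A')$. Then $X$ is complete on the stack if and only if $X'$ is.
\item[c)] If $\Gamma$ is proper (in particular Hausdorff) and its orbit space is compact, then $X$ is complete on $\cX$.
\end{itemize}
\end{prop}
Part c) is Hepworth's theorem \cite{He}, phrased in our terms.
\begin{proof}
a) If $\phi_t$ is the action, apply Lemma \ref{const} to the functor $\Gamma\to\cS(\R)$ given by $x\mapsto(\phi_tx,0)$ and $\gamma\mapsto\phi_t\gamma$. If $\underline X$ is complete, then $[X,\cdot]$ has a global flow on $A$. By Lie's second theorem \cite{MM} it lifts to a source simply connected $\Gamma$.

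b) The assignments $(x,a)\mapsto(\iota x,\iota_*a+\lambda\,dt)$ and $\gamma\mapsto\iota\gamma$ define a morphism between the two stacks of solutions on $\R$. It is an equivalence on stalks by Cor.~\ref{stalk}, hence an equivalence.

c) Take two flat maps on an interval. A solution of \eqref{gauge} is determined by its initial value. It stays in a compact set for compact time, since $(\bt,\bs)$ is proper, so it exists on the whole interval. Hence sheaves of isomorphisms are locally constant and $\ev_t$ is fully faithful.

Choose a compact $C\subset M$ meeting all orbits, and $\epsilon>0$ such that the flow of $\underline X$ is defined on $C$ for $|t|<2\epsilon$. Start in $C$, flow for time $\epsilon$, return to $C$ along an arrow, and repeat, in both time directions. By Cor.~\ref{stalk} the pieces glue to a solution on $\R$. So $\ev_t$ is essentially surjective.
\end{proof}

\begin{prop}\label{lines}
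Let $\nabla$ be a flat connection on $D\times J$ which is complete on every line $\{y\}\times J$. Then for each $t_0\in J$ the restriction $\cS(D\times J)\to\cS(D\times\{t_0\})$ is an equivalence.
\end{prop}
\begin{proof}
Let $P,P'$ be solutions and $\varphi_0$ an isomorphism between their restrictions to $t_0$. It extends uniquely along each line, which gives a map $\varphi\colon P\to P'$. We must check that $\varphi$ is smooth and preserves $\theta$.

Fix $y\in D$ and a compact interval $I\ni t_0$. Subdivide $I$, with $t_0$ among the division points, into intervals $I_i$ such that $P$ and $P'$ have sections near each $\{y\}\times I_i$. Apply Lemma \ref{tube} b) to these intervals successively, moving away from $t_0$. Each step gives an isomorphism of solutions on a product neighborhood of $\{y\}\times I_i$ which agrees with $\varphi$ on the initial time slice. By uniqueness along each line it equals $\varphi$. So restriction is fully faithful.

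Now let $P_0\in\cS(D\times\{t_0\})$, and fix $y$ and $I$ again. By completeness the fiber of $P_0$ at $y$ extends to a solution on $\{y\}\times J$. To the right of $t_0$, describe it over $I$ by flat maps $c_i$ on consecutive intervals $I_i=[t_{i-1},t_i]$. Near $y$ the solution $P_0$ is given by a flat map. By Lemma \ref{tube} a), this extends to a flat map $\sigma_0$ near $(y,t_0)$.

Suppose that $\sigma_i$ is constructed near $(y,t_i)$. The solution on the line provides an arrow from its value at $(y,t_i)$ to $c_{i+1}(t_i)$. As $\bs$ is a submersion, this arrow extends to a gauge transformation $\gamma$ out of $\sigma_i|_{t=t_i}$, defined near $y$ (Lemma \ref{theta}). Lemma \ref{tube} a) extends $\gamma\cdot\sigma_i|_{t=t_i}$ and $c_{i+1}$ to a flat map $\sigma_{i+1}$ near $\{y\}\times I_{i+1}$. Lemma \ref{tube} b) extends $\gamma$ to a gauge transformation $\sigma_i\to\sigma_{i+1}$ near $(y,t_i)$.

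Do the same to the left of $t_0$, shrink the domains so that no three of them meet, and glue. We get an extension of $P_0$ to a product neighborhood of $\{y\}\times I$. By full faithfulness, the extensions for different $y$ and $I$ glue uniquely to a solution on $D\times J$.
\end{proof}

\begin{cor}\label{global}
Let $\nabla$ be a flat connection on $N\times B$ whose pull-back to every smooth curve in every $\{n\}\times B$ is complete. Suppose that $B$ is a simplex, an open ball, or a 2-connected manifold. Then $\ev_b\colon\cS(N\times B)\to\cX(N)$ is an equivalence for all $b\in B$.
\end{cor}
\begin{proof}
In the first two cases, pull back $\nabla$ by the contraction $c\colon B\times[0,1]\to B$, $c(b',t)=b+t(b'-b)$. By Prop.~\ref{lines}, the restrictions to $t=0$ and to $t=1$ are equivalences. The functor $c^*$ is a right inverse of the latter, so it is an equivalence. Restricting to $t=0$, we find that
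$$\cS(N\times B)\xrightarrow{\ \ev_b\ }\cX(N)\xrightarrow{\ pr^*\ }\cS_0(N\times B)$$
is an equivalence, where $\cS_0$ refers to the zero connection. The functor $pr^*$ also has a left inverse. Hence it is an equivalence, and so is $\ev_b$.

In the third case, apply Lemma \ref{mono} to $\cT(U)=\cS(N\times U)$.
\end{proof}

\subsection{Lie algebras generated by complete vector fields}\label{sec:gen}

\begin{thm}\label{palais}
Let $V\subset\chi_m(\Gamma)$ be a finite dimensional subspace. Suppose that its image $\fk\subset\fv(\Gamma)$ is a Lie subalgebra, generated by a set $S$ of elements which are complete on $\cX$. Then $X_t\,dt$ is complete for every smooth curve $t\mapsto X_t$ in $V$.
\end{thm}
\begin{proof}
Choose a linear lift $\fk\to V$, $v\mapsto X_v$, and a skew bilinear map $\nu$ with $[X_u,X_v]-X_{[u,v]}=\delta\nu(u,v)$. Let $K$ be a connected Lie group integrating $\fk$, with right Maurer--Cartan form $\alpha$. The forms $X_{\alpha(\xi)}$ and $\nu(\alpha(\xi),\alpha(\eta))$ on $K$ satisfy \eqref{c1}. So they pull back to a flat connection along any map from a manifold of dimension at most two. Call a curve in $K$ \emph{good} if this connection is complete. Constant curves are good, by Prop.~\ref{criteria} a).

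We claim that if $f\colon J\to K$ is good, $v\in S$ and $\phi\colon J\to\R$ is smooth, then
$$t\mapsto\exp(\phi(t)v)\,f(t)$$
is good. Consider the connection on $J\times\R$ induced by $(t,s)\mapsto\exp(sv)f(t)$. On each line $\{t\}\times\R$ it is $X_v\,ds$, which is complete. By Prop.~\ref{lines} and the assumption on $f$, the evaluation of $\cS(J\times\R)$ at $(t,0)$ is an equivalence. By completeness of the line, the restriction $\cS(J\times\R)\to\cS(\{t\}\times\R)$ is then an equivalence, and so is the evaluation at every $(t,s)$. Lemma \ref{const}, applied to the curve $(t,\phi(t))$, proves the claim. By induction, all curves
\begin{equation}\label{words}
t\mapsto\exp(\phi_r(t)v_r)\cdots\exp(\phi_1(t)v_1)\,k,\qquad v_i\in S,\ k\in K,
\end{equation}
are good.

Let $K_S\subset K$ be the subgroup generated by $\exp(\R S)$. The span of $\Ad(K_S)S$ contains $S$ and is invariant under brackets with $S$, so it equals $\fk$. Choose a basis of the form $\Ad_{k_i}v_i$, with $k_i\in K_S$ and $v_i\in S$. Then
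$$(s_i)\mapsto\prod_ik_i\exp(s_iv_i)k_i^{-1}$$
is a chart of $K$ at the identity. Therefore every smooth curve in $K$ is locally of the form \eqref{words}. Since completeness is local, every smooth curve on an open interval is good.

Finally, let $X_t$ be a curve in $V$; we may extend it so that its interval is open. Its image in $\fk$ is $\alpha(\dot f)$ for a curve $f$ in $K$. Since $V$ is finite dimensional, $X_t=X_{\alpha(\dot f)}+\delta b_t$ with $b_t$ smooth in $t$. Hence $X_t\,dt$ is complete.
\end{proof}

\section{Integration to global actions}\label{sec:glo}

This section contains the main theorem. The plan is:
\begin{itemize}
\item \S\ref{sec:what}: define the global objects and state the result,
\item \S\ref{sec:stack}: integrate an action of an arbitrary $L$,
\item \S\ref{sec:strict}: for strict $L$, construct a strict action and prove its uniqueness.
\end{itemize}

\subsection{Which global actions integrate $\mu$?}\label{sec:what}

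An arbitrary $L$ is integrated by the simplicial object $\IL$ of Henriques \cite{Hn}. We regard it as a simplicial sheaf: its $k$-simplices over $N$ are the Maurer--Cartan elements on $N\times\Delta^k$.

An \emph{action of $\IL$ on $\cX$} is a simplicial stack $\cY$ over $\IL$ with $\cY_0=\cX$, such that for each vertex of $\Delta^k$ the map $\cY_k\to(\IL)_k\times\cX$ is an equivalence. Here $\cY$ plays the role of the nerve of the transformation groupoid. Concretely, paths act by equivalences of $\cX$, triangles give isomorphisms between their composites, and tetrahedra give associativity, all smoothly in parameters.

Given $\mu$, the pairs $(\tau,P)$, with $P$ a solution of $\mu_*\tau$ on $N\times\Delta^k$, form a simplicial stack $\cY^\mu$ over $\IL$. In general it is not an action.

A strict $L$ is also integrated by the strict Lie 2-group $H\rtimes G\rra G$ of \cite[\S2.2]{ZZ}. Here $G$ and $H$ are the simply connected groups of $\g$ and of $\h$, the latter with bracket $[\delta w,w']$. The morphism $\partial\colon H\to G$ integrates $\delta$, and $G$ acts on $H$ by automorphisms. With our convention for brackets,
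\begin{equation}\label{sign}
\tfrac d{dt}\big|_0\exp(tv)\cdot w=-[v,w].
\end{equation}
A \emph{strict action} on a Lie groupoid $\Gamma'$ is a group action $\Phi\colon(H\rtimes G)\times\Gamma'\to\Gamma'$ which is a Lie groupoid morphism. It differentiates to a strict action $\mu'$ of $L$. The $X'_v$ are the generators of the $G$-action, and $\mu_1'(w)$ is the generator of the $H$-action along the units.

For strict $L$, any action $\mu$ makes $\g\oplus A$ into a Lie algebroid $\g\ltimes A$ over $M$. Its anchor is $\underline X_v+\rho(a)$. The bracket of $u,v\in\g$ is $[u,v]+\mu_2(u,v)$, and the bracket of $v$ and $a$ is $[X_v,a]$.

\begin{defi}\label{defint}
Let $\mu$ be an action of $L$ on $\Gamma$.
\begin{itemize}
\item[I)] An \emph{integration} of $\mu$ is an action $\cY$ of $\IL$ on $\cX$, with a simplicial map $\cY\to\cY^\mu$ over $\IL$ which is the identity in degree $0$.
\item[II)] Let $L$ be strict. A \emph{strict integration} of $\mu$ is a strict action of $H\rtimes G$ on a Lie groupoid $\Gamma'$, with a weak equivalence $\iota\colon\Gamma\to\Gamma'$ and a linear map $\lambda\colon\g\to\Sec(\iota^*A')$, such that along $\iota$
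\begin{equation}\label{equiv}
\iota_*X_v-X'_v=\ra{\lambda(v)}+\la{\lambda(v)},\qquad\iota_*\mu_1(w)-\mu_1'(w)=\lambda(\delta w),
\end{equation}
and such that $(v,a)\mapsto(v,\iota_*a+\lambda(v))$ is a Lie algebroid morphism $\g\ltimes A\to\g\ltimes A'$.
\end{itemize}
\end{defi}

Condition I) says that the orbits of the action solve the differential equations prescribed by $\mu$. Condition II) says that $\iota$ intertwines $\mu$ and $\mu'$ up to the $L_\infty$-homotopy $\lambda$. The action constructed in \cite{ZZ} is a strict integration with $\iota=Id$ and $\lambda=0$.

\begin{thm}\label{main}
Let $\mu$ be an action of a finite dimensional Lie 2-algebra $L$ on a Lie groupoid $\Gamma\rra M$. Let $S\subset\g$ be a subset whose image generates $H^0(L)$. The following are equivalent:
\begin{itemize}
\item[a)] $X_v$ is complete on $\cX$ for all $v\in S$;
\item[b)] $X_v$ is complete on $\cX$ for all $v\in\g$;
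\item[c)] $\mu$ has an integration.
\end{itemize}
In that case every integration is equivalent to $\cY^\mu$. If $L$ is strict, these conditions are also equivalent to:
\begin{itemize}
\item[d)] $\mu$ has a strict integration.
\end{itemize}
There is then a strict integration $\iota\colon\Gamma\to\hG$, with $\hG$ a Lie groupoid over $G\times M$, which has the following property. For any strict integration $\iota'\colon\Gamma\to\Gamma'$ there is an $H\rtimes G$-equivariant weak equivalence $q\colon\hG\to\Gamma'$ with $q\circ\iota=\iota'$.
\end{thm}

By Prop.~\ref{criteria} a), the hypotheses of \cite{ZZ} imply a), and the last statement shows that we recover the action of \cite{ZZ} up to equivalence. From Prop.~\ref{criteria} c) we obtain:

\begin{cor}\label{proper}
Every action of $L$ on a proper Lie groupoid with compact orbit space has an integration. If $L$ is strict, it has a strict integration.
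\end{cor}

\subsection{Integrating to an action on the stack}\label{sec:stack}

\begin{proof}[Proof of the equivalence of a), b), c)]
Assume a). By \eqref{a1} and \eqref{a2}, $v\mapsto X_v$ induces a Lie algebra morphism $H^0(L)\to\fv(\Gamma)$. So Thm.~\ref{palais} applies to $V=\{X_v:v\in\g\}$, and every connection $\mu_*\tau$ is complete along every curve. Cor.~\ref{global} for $B=\Delta^k$ says that $\cY^\mu$ is an action. This proves c). For any other integration, $\cY_k\to\cY^\mu_k$ is an equivalence, since a vertex map identifies both sides with $(\IL)_k\times\cX$.

Assume c). Let $\tau=v\,dt$ on $[0,1]$, let $\cC$ be the groupoid of points of $\cY_1$ over $\tau$, and let $F\colon\cC\to\cS([0,1])$ be the given functor. Fix $t\in[0,1]$. Let $r\colon\Delta^2\to[0,1]$ be the affine map sending the vertices to $0,t,1$, and let $\cC_2$ be the groupoid of points of $\cY_2$ over $r^*\tau$. The face map $\cC_2\to\cC$ of the edge $02$ is an equivalence, because $\cY$ is an action.

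Let $\ell\subset\Delta^2$ be the segment from the middle vertex to the point $t$ of that edge. The connection vanishes on $\ell$, so the evaluations of $\cS(\ell)$ at both ends are equivalences. Evaluating at the middle vertex, we see that $\cC_2\to\cS(\ell)$ is an equivalence. Evaluating at the other end, we conclude that $\ev_tF$ is one. By Lemma \ref{const}, $X_v\,dt$ is complete on $[0,1]$. By translation invariance and locality it is complete on $\R$. This proves b), which trivially implies a).
\end{proof}

\subsection{Integrating to a strict action}\label{sec:strict}

Let $L$ be strict. Condition d) implies b) by Prop.~\ref{criteria} a) and b). We now assume a) and construct $\hG$.

\subsubsection{The Lie algebroid $\hA$}

Let $\alpha$ be the right Maurer--Cartan form of $G$ and $\nabla=\mu_*(\alpha,0)$. Using $\alpha$ we identify
$$\hA:=A_\nabla=G\times(\g\ltimes A).$$
This is the transformation algebroid for the action of $\g\ltimes A$ on $G\times M$ in which $\g$ acts on $G$ by right invariant vector fields. The group $G$ acts on $\hA$ by automorphisms, through $k\cdot g=gk^{-1}$ on the first factor. The derivation induced by $v\in\g$ is $D_v=-v^l$, where $v^l$ is the left invariant vector field acting on maps $G\to\Sec(\g\ltimes A)$. For $w\in\h$ define
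\begin{equation}\label{what}
\boxed{\ \widehat w(g)=\mu_1(g\cdot w)-\delta(g\cdot w)\in\Sec(\g\ltimes A).\ }
\end{equation}

\begin{lemma}\label{strictify}
The map $\h\to\Sec(\hA)$, $w\mapsto\widehat w$, is $G$-equivariant, and
$$D_v\widehat w=\widehat{[v,w]},\qquad[\widehat w,\cdot]=D_{\delta w}.$$
In particular $[\widehat w,\widehat{w'}]=\widehat{[\delta w,w']}$.
\end{lemma}
\begin{proof}
We have $(k\cdot\widehat w)(g)=\widehat w(gk)=\widehat{k\cdot w}(g)$. Differentiating with \eqref{sign} gives the first formula.

Put $\kappa(w)=\mu_1(w)-\delta w$. By \eqref{a1}, $\kappa(w)$ has zero anchor in $\g\ltimes A$ and commutes with $\Sec(A)$. By \eqref{a3}, $[u,\kappa(w)]=\kappa[u,w]$ for $u\in\g$. Hence the anchor of $\widehat w$ is $-(\delta w)^l$, which is the symbol of $D_{\delta w}$. It remains to see that $\widehat w$ commutes with the sections which are independent of $g$. For $a\in\Sec(A)$ this is clear. For $u\in\g$, by \eqref{sign},
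$$[u,\widehat w](g)=\kappa(-[u,g\cdot w])+[u,\kappa(g\cdot w)]=0.$$
\end{proof}

\begin{remark}
The lemma uses only the derivations $[X_v,\cdot]$, and no completeness. So any $L_\infty$-action of a strict $L$ on any Lie algebroid $A$, integrable or not, yields a strict action on $\hA$ by complete vector fields. By \cite[\S2.3]{ZZ} the latter integrates to an action of the $\mathcal{LA}$-group $\h\rtimes G$. One recovers $A$ as the restriction of $\hA$ to the transversal $\{e\}\times M$.
\end{remark}

\subsubsection{The Lie groupoid $\hG$}

Let $\widehat\cX(N)=\cS(N\times G)$ be the stack of global solutions of $\nabla$. A simply connected Lie group is 2-connected. So by Thm.~\ref{palais} and Cor.~\ref{global}, $\ev_e\colon\widehat\cX\to\cX$ is an equivalence.

For any smooth $f\colon N\to G$, the map $(n,g)\mapsto(n,gf(n))$ preserves $\nabla$. Hence restriction to the graph of $f$ is also an equivalence $\widehat\cX(N)\to\cX(N)$. Together these restrictions give an equivalence $G\times\widehat\cX\simeq G\times\cX$. The composite
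$$G\times M\to G\times\cX\simeq G\times\widehat\cX\to\widehat\cX$$
is a representable surjective submersion, as each of its factors is. We define $\hG\rra G\times M$ to be the Lie groupoid of this atlas.

Explicitly, a map $N\to G\times M$ is an isomorphism class of pairs $(P,p)$, with $P\in\widehat\cX(N)$ and $p$ a section of $P\to N$. A map $N\to\hG$ is an isomorphism class of triples $[P,p',p]$, with source $(P,p)$ and target $(P,p')$, and
$$[P,p'',p']\cdot[P,p',p]=[P,p'',p].$$
The arrows $[P,\gamma p,p]$ form a subgroupoid $G\times\Gamma\subset\hG$. Let $\iota\colon\Gamma\to\hG$ be the inclusion of $\{e\}\times\Gamma$. It is a weak equivalence, since $\ev_e$ identifies $\{e\}\times M\to\widehat\cX$ with the atlas $M\to\cX$. Translating solutions by $g\mapsto gk^{-1}$ gives a smooth action of $G$ on $\hG$ by automorphisms. Let $\widehat X_v$ denote its generators.

\begin{lemma}\label{liealg}
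The Lie algebroid of $\hG$ is $\hA$, compatibly with the $G$-actions. Further, let $z=(\xi,a)\in\hA_{(g,\bs\gamma)}$ and $z'=(\xi,a')\in\hA_{(g,\bt\gamma)}$, with the same $\xi\in T_gG$. Then at the point $(g,\gamma)\in G\times\Gamma$
\begin{equation}\label{star}
\ra{z'}+\la z=\big(\xi,\ X_\xi+\ra{a'}+\la a\big).
\end{equation}
\end{lemma}
\begin{proof}
The source fiber over $(P,p)$ is the manifold $P$, and under this identification right translations are the identity of $P$. More precisely, $\hG$ is the total space of the universal solution with parameter space $G\times M$. By Lemma \ref{theta}, its form $(\pi_*,\theta)$ is a smooth, fiberwise bijective Lie algebroid morphism $\ker\bs_*\to\hA$. It is right invariant and $G$-equivariant. This proves the first claim.

For the second, write $(g,\gamma)=[P,\gamma p,p]$. Choose curves $p(t)$ and $p'(t)$ through $p$ and $\gamma p$, over the same curve $g(t)$, whose velocities correspond to $z$ and $z'$. The curve $[P,p'(t),p(t)]$ has velocity $\ra{z'}+\la z$. It equals $(g(t),\gamma(t))$, where $p'(t)=\gamma(t)p(t)$. So \eqref{star} follows from \eqref{curves}.
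\end{proof}

\begin{lemma}\label{inner}
For all $w\in\h$ we have $\widehat X_{\delta w}=\delta\widehat w$ on $\hG$.
\end{lemma}
\begin{proof}
The difference $Z$ is a multiplicative vector field. On $G\times\Gamma$ both sides equal $(-(\delta w)^l,0)$, by \eqref{star} and \eqref{a1}. So $Z$ vanishes there. By multiplicativity, its zero set in a source fiber $P$ is a non-empty union of fibers of $P\to G$.

By Lemma \ref{strictify}, $Z$ commutes with all right invariant vector fields. Hence this zero set and its complement are both open in $P$. Since $P\to G$ is open and $G$ is connected, $Z=0$.
\end{proof}

\subsubsection{The action and its uniqueness}

\begin{proof}[Proof that a) implies d)]
The group $H$ acts on $G\times M$ through $\partial$. By Lemma \ref{strictify}, $w\mapsto\widehat w$ defines a Lie algebroid morphism from the transformation algebroid of this action to $\hA$. As $H$ is simply connected, Lie's second theorem \cite{MM} integrates it to a Lie groupoid morphism
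$$\psi\colon H\ltimes(G\times M)\to\hG.$$
We claim that for $k\in G$, $h\in H$, $y\in G\times M$ and $\gamma\in\hG$
\begin{equation}\label{peiffer}
k\cdot\psi(h,y)=\psi(k\cdot h,k\cdot y),\qquad\partial h\cdot\gamma=\psi(h,\bt\gamma)\,\gamma\,\psi(h,\bs\gamma)^{-1}.
\end{equation}
The first identity follows from the equivariance of $w\mapsto\widehat w$ and the uniqueness in Lie's second theorem. The two sides of the second identity are $H$-actions, with the same generators by Lemma \ref{inner}. Two global flows $\phi_t,\phi'_t$ of one vector field agree, even on a non-Hausdorff manifold, because $\phi'_{-t}\phi_t(\gamma)$ has zero derivative. This proves \eqref{peiffer}. Define
$$\boxed{\ \Phi\colon(H\rtimes G)\times\hG\to\hG,\qquad\Phi((h,k),\gamma)=\psi\big(h,\bt(k\cdot\gamma)\big)\,(k\cdot\gamma).\ }$$
The first identity in \eqref{peiffer} makes $\Phi$ a group action, and the second makes it a groupoid morphism. Its derivative is the strict action $v\mapsto\widehat X_v$, $w\mapsto\widehat w$.

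Put $\lambda(v)=(v,0)\in\hA|_{\{e\}\times M}$. Along $\{e\}\times\Gamma$ we have $\widehat X_v=(-v,0)$, while $\ra{\lambda(v)}+\la{\lambda(v)}=(v,X_v)$ by \eqref{star}. This gives the first equation in \eqref{equiv}. The second is \eqref{what} at $g=e$.

Finally, $\g\ltimes\hA$ is the transformation algebroid of the product $\g\times(\g\ltimes A)$, in which $(u,(v,a))$ acts on $G$ by $\ra v-u^l$. The elements with $u=v$ form a subalgebroid isomorphic to $\g\ltimes A$, and they fix $e\in G$. So $(v,a)\mapsto(v,\iota_*a+\lambda(v))$ is a Lie algebroid morphism.
\end{proof}

\begin{proof}[Proof of the last statement of Thm.~\ref{main}]
Let $(\Gamma',\iota',\lambda')$ be a strict integration. Its derivative $\mu'$ satisfies b), so it has its own groupoid $\hG'$, with sections $\widehat w'$. We construct equivariant morphisms $\hG\to\hG'\to\Gamma'$.

By Def.~\ref{defint} II), the assignments $(x,a)\mapsto(\iota'x,\iota'_*a+\lambda'\circ\alpha)$ and $\gamma\mapsto\iota'\gamma$ preserve flat maps and gauge transformations. They therefore induce a $G$-equivariant morphism $\hG\to\hG'$ extending $\iota'$. Its derivative is $(v,a)\mapsto(v,\iota'_*a+\lambda'(v))$, which sends $\widehat w$ to $\widehat w'$ by \eqref{equiv}.

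For $\mu'$, the orbit maps $g\mapsto(g\cdot x,0)$ are flat maps on $G$, and the maps $g\mapsto g\cdot\gamma$ are gauge transformations between them. Since $\ev_e$ is an equivalence, these account for all global solutions and their isomorphisms, locally in the parameters. If $P$ is the solution given by an orbit map, set
$$[P,(g_2,\gamma_2),(g_1,\gamma_1)]\mapsto(g_2^{-1}\cdot\gamma_2)(g_1^{-1}\cdot\gamma_1)^{-1}.$$
This defines a $G$-equivariant morphism $\hG'\to\Gamma'$ which is the identity on $\{e\}\times\Gamma'$. Its derivative over $g$ is $(v,a)\mapsto g^{-1}\cdot a$, so it sends $\widehat w'$ to $\mu'_1(w)$.

The composite $q$ is $G$-equivariant and sends $\widehat w$ to $\mu_1'(w)$. By the uniqueness in Lie's second theorem it intertwines $\psi$ with the action of $H$ on the units of $\Gamma'$, so it is $H\rtimes G$-equivariant. It satisfies $q\circ\iota=\iota'$. It is a weak equivalence because $\iota$ and $\iota'$ are.
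\end{proof}

\section{Examples}\label{sec:ex}

The first three examples concern a single vector field. They show why the hypothesis and the conclusion of Thm.~\ref{main} take the form they do.

\begin{ep}[No flow on $\Gamma$]\label{ex:four}
Let $M=\R^4\setminus\{0\}$, and let $\Gamma=M\times_\R M$ be the groupoid of the submersion $x_1\colon M\to\R$. It is source simply connected. The vector field $X=(\partial_{x_1},\partial_{x_1})$ is complete on $\cX\simeq\R$ by Prop.~\ref{criteria} b), so it has a strict integration.

No action of $\R$ on $\Gamma$ itself induces the translations of $\cX$, because the orbits $\R^3$ and $\R^3\setminus\{0\}$ are not diffeomorphic. Likewise none of the vector fields $\underline X+\rho(a)$ is complete. So the theorem of \cite{ZZ} applies to no action homotopic to this one.
\end{ep}

\begin{ep}[Dependence on the groupoid]
Repeat Ex.~\ref{ex:four} with $M=\R^3\setminus\{0\}$. Again $X$ is complete on $\cX\simeq\R$. The source simply connected groupoid with the same Lie algebroid has isotropy $\Z$ over $x_1=0$, and trivial isotropy elsewhere. The lift of $X$ to this groupoid is not complete on the corresponding stack, since the isotropy changes along the integral curve $t\mapsto(t,1,0)$. Thus one action on $A$ can be integrable on $\Gamma$ and fail to be integrable on its source simply connected cover.
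\end{ep}

\begin{ep}[Compact base]
Let $U\subset S^1$ be a proper open arc, and consider the bundle of groups
$$\Gamma=(S^1\times\{0\})\cup(U\times\{1\})\subset S^1\times\Z/2 .$$
The rotation field is multiplicative, and it is complete on $M=S^1$. The isotropy changes along its integral curves, so it is not complete on $\cX$ and has no integration. Hence properness is needed in Cor.~\ref{proper}.
\end{ep}

The last example shows how a non-strict action becomes strict on $\hG$.

\begin{ep}[Heisenberg group]
Let $\Gamma$ be the group $\R$ over a point, and let $L=\g=\R^2$ be abelian. Take $X_v=0$, and let $\mu_2$ be the area form. Then $\g\ltimes A$ is the Heisenberg algebra. This extension of $\g$ does not split, so $\mu$ is not homotopic to a strict action on $\Gamma$. The groupoid $\hG$ is the transformation groupoid of the Heisenberg group acting on $\R^2$ by translations. The group $G=\R^2$ acts on it strictly, by translating the base.
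\end{ep}

\appendix
\section{Appendix}

Here are the proofs of the two local statements of \S\ref{sec:sol}.

\subsection{Proof of Lemma \ref{theta}}\label{app:theta}

Let $\xi$ be a section of $T_BU$ and $b$ a section of $A$ over $U\times M$. Extend $a(\xi)$ from the graph of $x$ to a section $c$ of $A$ over $U\times M$, and consider the vector field
$$\xi+X_\xi+\ra b+\la c$$
on $U\times\Gamma$. Under $\bs$ it projects to $\xi+\underline X_\xi+\rho(c)$, which is tangent to the graph of $x$. So it restricts to a vector field $(\xi+b)^\sharp$ on $P_\sigma$, independent of the choice of $c$. Under $\bt$ it projects to the anchor of $\xi+b$. Pointwise, $\sharp$ is inverse to the map in the statement. It therefore suffices to show that $\sharp$ preserves brackets.

By \eqref{brackets} and \eqref{c1},
$$\big[\xi+X_\xi+\ra b+\la c,\ \xi'+X_{\xi'}+\ra{b'}+\la{c'}\big]=[\xi,\xi']+X_{[\xi,\xi']}+\ra{b''}+\la{c''},$$
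where $b''$ and $c''$ are the $A$-components of $[\xi+b,\xi'+b']_\nabla$ and $[\xi+c,\xi'+c']_\nabla$. Since $\sigma$ is a Lie algebroid morphism, $c''$ extends $a([\xi,\xi'])$. Hence the right hand side restricts to $[\xi+b,\xi'+b']_\nabla^\sharp$.

The flat map $\gamma\cdot\sigma$ is the pull-back of $(\bt,\theta)$ by the section $\gamma$ of $P_\sigma$.\qed

\subsection{Proof of Lemma \ref{tube}}\label{app:tube}

Part a) is the usual construction of homotopies of Lie algebroid morphisms; compare \cite{BZ} and \cite[\S3]{SS}.

a) Let $\sigma_0$ be the flat map on the slice, viewed as a Lie algebroid morphism into $A_\nabla$. Let $(x(t),a(t)dt)$ be the flat map on $\{y\}\times I$. Choose a time-dependent section $b_t$ of $A$ with $b_t(x(t))=a(t)$. The section $z=\partial_t+b_t$ of $A_\nabla$ has a local flow $\phi_s$ by Lie algebroid automorphisms, which covers the translations in $t$. The curve $(y,t,x(t))$ is an integral curve of the anchor of $z$. So the formula
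$$\sigma(\xi+r\partial_t)=\phi_{t-t_0}(\sigma_0(\xi))+rz,\qquad\xi\in T_BD,\ r\in\R,$$
makes sense near $\{y\}\times I$. It pulls back a form $\Omega$ on $A_\nabla$ to
$$\sigma_0^*\phi_{t-t_0}^*\Omega+dt\wedge\sigma_0^*\phi_{t-t_0}^*i_z\Omega .$$
By Cartan's formula this operation commutes with the differentials. Hence $\sigma$ is a flat map, and it extends both given ones.

b) Write $\sigma=(x,a)$ and $\sigma'=(x',a')$. Extend $a(\partial_t)$ and $a'(\partial_t)$ from the graphs of $x$ and $x'$ to sections $b$ and $b'$ of $A$, depending smoothly on the point of $D\times J$. Solve
$$\partial_t\gamma=X_{\partial_t}+\ra{b'}+\la b$$
with the given initial values at $t_0$. The given gauge transformation on $\{y\}\times I$ solves this equation. Cover it by finitely many charts of $\Gamma$, and use smooth dependence on initial conditions in each. We obtain a smooth solution $\gamma$ near $\{y\}\times I$ which extends both data. Uniqueness of integral curves in $M$ gives $\bs\gamma=x$ and $\bt\gamma=x'$.

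By Lemma \ref{theta}, $\gamma\cdot\sigma$ is a flat map. It has the same base map as $\sigma'$, the same $\partial_t$-component, and the same restriction to $t_0$. Take a local frame of $A_\nabla$, with structure functions $C^k_{ij}$, and a coordinate vector field $\xi$ on $B$. The components $z^k$ of either flat map satisfy
$$\partial_t\big(z^k(\xi)\big)=\xi\big(z^k(\partial_t)\big)-\sum_{i,j}C^k_{ij}\,z^i(\partial_t)\,z^j(\xi).$$
For the two flat maps this is the same affine ordinary differential equation for $z(\xi)$, with the same initial value. Hence $\gamma\cdot\sigma=\sigma'$.\qed

\end{document}
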